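\documentclass{amsart}
\usepackage{fullpage,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{ttheorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{fact}[proposition]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\BF{\mathbb F}
\def\E{\mathcal E}
\def\sign{\operatorname{sign}}
\def\Pfaf{\operatorname{Pfaf}}
\def\Arf{\operatorname{Arf}}
\def\cI{c_{\mathrm{Ising}}}

\begin{document}

\title{A short proof of the optimality of the Arf invariant formula}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Loebl and Masbaum that the Ising
complexity of a graph of genus $g$ is $4^g$. The upper and lower bounds both
follow from one sign identity, which is checked on a single triangle.
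\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec.intro}

Throughout, $G$ is a finite graph, possibly with loops and parallel edges.
Isolated vertices play no role and are discarded. Each edge $e$ carries a
variable $x_e$, and we write $x^S=\prod_{e\in S}x_e$ for a set $S$ of edges.
The set $S$ is an {\em even subgraph} if every vertex has even degree in $S$.
The polynomial
$$\E_G(x)=\sum_{S\subset E(G)\ \mathrm{even}}x^S$$
is the Ising partition function of $G$, up to a change of variables and an
elementary factor \cite{vdW}.

Let $D$ be an orientation of a simple graph $\Gamma$ with numbered vertices.
Given a perfect matching $M$ of $\Gamma$, list its edges in any order, writing
each as tail followed by head. The result is a permutation of the vertices,
whose sign we denote by $\sign(M,D)$. The skew-symmetric adjacency matrix of
$D$, with entries $\pm x_e$, has Pfaffian
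$$\Pfaf A(\Gamma,D)=\sum_M\sign(M,D)\,x^M~.$$

When $\Gamma$ lies on an orientable surface of genus $g$, the unsigned sum
$\sum_M x^M$ is a linear combination of $4^g$ such Pfaffians. This was stated by
Kasteleyn \cite{K} and proved by Galluccio and Loebl \cite{GL1} and by Tesler
\cite{T}. Cimasoni and Reshetikhin \cite{CR} expressed the coefficients through
Arf invariants, whence the name {\em Arf invariant formula}. According to a
conjecture of Norine \cite{N}, the least possible number of Pfaffians should
always be a power of $4$. This is false: the number can be $6$ (Miranda and
Lucchesi \cite{ML}) or $13$ (Pant and Singh \cite{PS}).

Loebl and Masbaum \cite{LM} showed that even subgraphs behave better. They pass
from even subgraphs to perfect matchings by the following version of Fisher's
construction.

\begin{definition}[\cite{Fi,LM}]\label{def.blow}
Let $\sigma$ assign to each vertex of $G$ a linear order on its half-edges. For
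a vertex $v$ of degree $d$, the {\em gadget} $\Gamma_v$ consists of $2d$
disjoint triangles $\{v_{3j-2},v_{3j-1},v_{3j}\}$ ($1\le j\le 2d$), joined into
a chain by the edges $v_{3j}v_{3j+1}$ ($1\le j<2d$). The {\em blow-up}
$G^\sigma$ is obtained by replacing every $v$ with $\Gamma_v$ and attaching the
$i$-th half-edge of $v$ to $v_{6i-4}$.
\end{definition}

We regard $E(G)$ as a subset of $E(G^\sigma)$. For an orientation $D$ of
$G^\sigma$, giving weight $1$ to all gadget edges turns $\Pfaf A(G^\sigma,D)$
into the {\em $\sigma$-projected Pfaffian}
$$F^\sigma_D(x)=\sum_M\sign(M,D)\,x^{M\cap E(G)}~.$$
Galluccio and Loebl \cite{GL2} showed that, for a suitable $\sigma$, some $4^g$
polynomials of this kind suffice to express $\E_G$ when $G$ lies on an
orientable surface of genus $g$.

\begin{definition}[\cite{LM}]
Fix an orientation $\Delta$ of all gadget edges. The orientations of $G^\sigma$
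extending $\Delta$ are called {\em $\Delta$-admissible}. We write
$c_{\sigma,\Delta}(G)$ for the least number of $\Delta$-admissible orientations
$D_i$ such that $\E_G$ lies in the linear span of the $F^\sigma_{D_i}$. The
{\em Ising complexity} of $G$ is
$\cI(G)=\min_{\sigma,\Delta}c_{\sigma,\Delta}(G)$.
\end{definition}

It will make no difference whether the coefficients are rational, real or
complex. The main theorem of \cite{LM} has two parts.

\begin{theorem}[Loebl--Masbaum]\label{MT}
For all $G$, $\sigma$ and $\Delta$, the number $c_{\sigma,\Delta}(G)$ is a power
of $4$.
\end{theorem}

\begin{theorem}[Loebl--Masbaum]\label{MT2}
If $g$ is the least genus of an orientable surface in which $G$ embeds, then
$\cI(G)=4^g$.
\end{theorem}

Our purpose is to give a simpler proof of both parts. Let $s(X)$ be the sign
with which an even subgraph $X$ occurs in $F^\sigma_D$, normalized by
$s(\emptyset)=1$. The orientations of the triangles determine a surface, and by
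looking at one triangle we show that
$$s(X)\,s(X+Y)=s(Y)\,(-1)^{X\cdot Y}~,$$
where $X\cdot Y$ is the intersection number on that surface. On the other hand,
$c_{\sigma,\Delta}(G)$ is the number of non-zero Fourier coefficients of $s$,
and the identity computes their squares. The proof occupies
Sections~\ref{sec2}--\ref{sec4}. Apart from linear algebra, it assumes only the
textbook properties of surfaces collected in Fact~\ref{top}.

\subsection{Relation to earlier proofs}
The proof in \cite{LM} first establishes the Arf invariant formula for perfect
matchings. For this, the surface is put in normal form and immersed in the
plane after removal of a disk, Tesler's theorem on crossing orientations is
applied to the resulting drawing, and an identity for Arf invariants is proved.
One then returns to Tesler's construction to make the orientations admissible.
The lower bound follows from a uniqueness argument based on the orthogonality of
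characters. We keep this last idea, but apply it to the whole cycle space. The
earlier steps are then unnecessary: we use no planar drawing, and we can start
from an arbitrary admissible orientation. The Arf invariant formula for $\E_G$
becomes a consequence (Remark~\ref{rem.arf}).

That Pfaffian signs on a surface are governed by quadratic forms is due to
Cimasoni and Reshetikhin \cite{CR}, who prove it for Kasteleyn orientations by
means of vector fields and spin structures. From \cite[Section~4.1]{CR} we
borrow the device of counting the edges that stick out on one side of a circuit.
The Fourier computation in Section~\ref{sec4} is the classical squaring of a
Gauss sum; its outcome is familiar from second-order Reed--Muller codes
\cite[Chapter~15]{MS}.

For Kasteleyn's terminal graph in place of $G^\sigma$, direct proofs of the
formula with $4^g$ terms were given by Chelkak, Cimasoni and Kassel \cite{CCK}
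and by Pham \cite{P}. These concern the upper bound. In the same setting, Gobron
\cite{Go} also compares the coefficients of $X$ and $X+Y$, and shows that a
single Pfaffian suffices exactly for planar graphs.

\subsection{Arbitrary orientations}
The same computation shows that the Arf invariant formula minimizes the sum of
the absolute values of the coefficients, even when admissibility is dropped.
This is explained in Section~\ref{sec5}.

\section{Perfect matchings of the blow-up}\label{sec2}

This section contains two classical lemmas, with their proofs. We write $+$ for
the symmetric difference of edge sets. When a path or circuit of an oriented
graph is traversed in a given direction, an edge is {\em forward} if it is
traversed from tail to head. Recall that the sum of two perfect matchings is a
union of disjoint circuits of even length.

\begin{lemma}[Kasteleyn \cite{K}]\label{lem.sign}
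Let $M$ and $M'$ be perfect matchings of a graph with orientation $D$. Suppose
that $M+M'$ consists of $k$ circuits. Direct these arbitrarily, and let $f$ be
their total number of forward edges. Then
$$\sign(M,D)\,\sign(M',D)=(-1)^{k+f}~.$$
\end{lemma}

\begin{proof}
Reversing $D$ on one edge of $M+M'$ changes the sign of both sides. So we may
assume that all edges of $M+M'$ are forward, and then $f$ is even. Moving every
vertex of every circuit one step ahead turns a tail--head list of $M$ into one
of $M'$. This permutation is a product of $k$ cycles of even length, so its sign
is $(-1)^k$.
\end{proof}

The triangles of Definition~\ref{def.blow} partition the vertices of $G^\sigma$.
We call the edges outside the triangles {\em links}; no two links share a
vertex. Let $K$ be the graph obtained by shrinking each triangle to a point. Its
edges are the links, and all its degrees are at most $3$. The gadget $\Gamma_v$
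becomes a path $P_v$ in $K$, and contracting these paths gives back $G$.

Let $Z$ be the $\BF_2$-vector space of even subgraphs of $K$. The linear map
$X\mapsto X\cap E(G)$ is a bijection from $Z$ to the even subgraphs of $G$.
Indeed, a set $S\subset E(G)$ can be completed to an element of $Z$ by edges of
the paths exactly when it has an even number of half-edges at each $P_v$, and
the only way to do so is to join the first of these to the second along $P_v$,
the third to the fourth, and so on.

Let $M_0$ be the perfect matching of $G^\sigma$ formed by the edges
$v_1v_2,\,v_3v_4,\ldots$ of all gadgets.

\begin{lemma}[Fisher \cite{Fi}]\label{lem.fisher}
The map which sends a perfect matching $M$ of $G^\sigma$ to the set of links in
$M+M_0$ is a bijection onto $Z$.
\end{lemma}

\begin{proof}
A set $L$ of links can be completed to a perfect matching by triangle edges if
and only if it leaves $0$ or $2$ corners of each triangle uncovered, and the
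completion is then unique. The condition says that $L$ has odd degree at every
vertex of $K$. The set $L_0$ of links of $M_0$ satisfies it, so $L$ does if and
only if $L+L_0\in Z$.
\end{proof}

We denote by $M_X$ the matching corresponding to $X\in Z$. Since $M_0$ contains
no edge of $G$, we have
\begin{equation}\label{expand}
\E_G=\sum_{X\in Z}x^{X\cap E(G)}~,\qquad
F^\sigma_D=\sum_{X\in Z}\sign(M_X,D)\,x^{X\cap E(G)}~,
\end{equation}
and distinct $X$ give distinct monomials.

\section{The sign formula for even subgraphs}\label{sec3}

Surfaces will be closed and oriented. They may be disconnected, in which case
the genus is the sum of the genera of the components. An embedding of a graph is
{\em cellular} if all its faces are disks. For the following, see for instance
\cite[Chapters~IV and~VI]{B} and \cite[Chapter~3]{MT}.

\begin{fact}\label{top}
(i) If $\Sigma$ has genus $h$, then $H=H_1(\Sigma;\BF_2)$ has $4^h$ elements.
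Counting the transverse crossings of two cycles modulo $2$ defines a
non-degenerate symmetric bilinear form $\cdot$ on $H$.

(ii) Any choice of cyclic orders at the vertices of a graph is realized, as the
clockwise orders, by a cellular embedding. (Thicken the vertices to disks and
the edges to bands, and cap off the boundary circles.) For a cellular embedding,
every class in $H$ is represented by an even subgraph.
\end{fact}

When $K$ is embedded in $\Sigma$ and $X,Y\in Z$, we write $X\cdot Y$ for the
product of their homology classes.

Now fix $\Delta$. There are two directions in which to go around a triangle, and
their numbers of forward edges add up to $3$. We call the direction for which
this number is odd the {\em odd direction}. At a vertex of $K$ of degree $3$,
the three links are attached to the three corners of a triangle, so the odd
direction orders them cyclically.

\begin{definition}
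An embedding of $K$ in a surface is {\em compatible} with $\Delta$ if this
cyclic order is the clockwise one at every vertex of degree $3$.
\end{definition}

The next proposition is the key step.

\begin{proposition}\label{key}
Let $K$ be embedded compatibly with $\Delta$, let $D$ be any $\Delta$-admissible
orientation, and put $s(X)=\sign(M_X,D)\,\sign(M_0,D)$. Then
\begin{equation}\label{eq.key}
s(X)\,s(X+Y)=s(Y)\,(-1)^{X\cdot Y}\qquad(X,Y\in Z)~.
\end{equation}
\end{proposition}

\begin{proof}
Fix $Y$. As the degrees of $K$ are at most $3$, it is a union of vertex-disjoint
circuits, say $k$ of them. Give each a direction.

Whatever $X$ is, the links in $M_X+M_{X+Y}$ are those of $Y$. In particular, the
two matchings agree on every triangle not visited by $Y$. Suppose that $Y$
enters a triangle at the corner $a$ and leaves it at $b$, and let $c$ be the
third corner. Each matching covers an odd number of these corners by links, so
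there are two cases.
\begin{itemize}
\item Both matchings cover $c$ by a link. Then one contains $ab$, and the other
contains no edge of the triangle. Their sum takes the {\em short route}
$a\to b$.
\item Neither matching covers $c$ by a link. Then one contains $ac$, and the
other contains $cb$. Their sum takes the {\em long route} $a\to c\to b$.
\end{itemize}
Thus $M_X+M_{X+Y}$ consists of $k$ directed circuits which follow those of $Y$.
If $f(X)$ is their number of forward edges, Lemma~\ref{lem.sign} gives
$s(X)s(X+Y)=(-1)^{k+f(X)}$. Since $s(0)=1$, it remains to prove that
$$f(X)-f(0)\equiv X\cdot Y\pmod 2~.$$

Passing from $0$ to $X$ changes the route through our triangle exactly when $c$
carries a link belonging to $X$. Suppose it does, and let $m$ and $m'$ be the
numbers of forward edges on the short and the long route. The circuit
$a\to b\to c\to a$ has $m+(2-m')$ forward edges. Hence $m-m'$ is odd if and only
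if this is the odd direction. By compatibility, that happens if and only if the
links at $a,b,c$ are in clockwise order, which means that the link at $c$ lies
to the right of $Y$. Summing over the triangles, we find that $f(X)-f(0)$ is
congruent to the number of half-edges of $X\setminus Y$ attached to $Y$ on its
right.

Finally, push the circuits of $Y$ slightly to the right. The new curves are
homologous to $Y$. They cross once each half-edge attached to $Y$ on its right,
and meet $K$ nowhere else. So the number just found is the number of their
crossings with $X$, which is $X\cdot Y$ modulo $2$.
\end{proof}

\section{The Arf invariant formula and its optimality}\label{sec4}

Theorems~\ref{MT} and~\ref{MT2} will both be read off from the following
statement.

\begin{ttheorem}\label{count}
Let $K$ be embedded compatibly with $\Delta$ in a surface of genus $h$. Then
$c_{\sigma,\Delta}(G)\le 4^h$, with equality if the embedding is cellular.
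\end{ttheorem}

\begin{proof}
Fix a $\Delta$-admissible orientation $D$, let $s$ be as in
Proposition~\ref{key}, and put $\varepsilon=\sign(M_0,D)$. The
$\Delta$-admissible orientations arise from $D$ by reversing an arbitrary set
$S\subset E(G)$, which multiplies the sign of $M_X$ by $(-1)^{|X\cap S|}$. This
factor is a character of $Z$, that is, a homomorphism $Z\to\{\pm1\}$. Every
character occurs, because $X\mapsto X\cap E(G)$ embeds $Z$ in $\BF_2^{E(G)}$ and
linear forms extend from a subspace. By (\ref{expand}), the available Pfaffians
are therefore the polynomials
$$F_\chi=\varepsilon\sum_{X\in Z}\chi(X)\,s(X)\,x^{X\cap E(G)}~,$$
one for each character $\chi$.

Comparing coefficients, we see that
$\E_G=\varepsilon\sum_\chi\lambda_\chi F_\chi$ if and only if
$\sum_\chi\lambda_\chi\,\chi=s$. The characters are an orthogonal basis of the
functions on $Z$, so this equation has exactly one solution, namely
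\begin{equation}\label{fourier}
\lambda_\chi=\frac1{|Z|}\sum_{X\in Z}\chi(X)\,s(X)~.
\end{equation}
Hence $c_{\sigma,\Delta}(G)$ is the number of $\chi$ with $\lambda_\chi\neq0$.

Let $R=\{Y\in Z: X\cdot Y=0\text{ for all }X\in Z\}$. Square (\ref{fourier}),
call the second summation variable $X+Y$, and apply (\ref{eq.key}):
$$\lambda_\chi^2
=\frac1{|Z|^2}\sum_{Y\in Z}\chi(Y)\,s(Y)\sum_{X\in Z}(-1)^{X\cdot Y}
=\frac1{|Z|}\sum_{Y\in R}\chi(Y)\,s(Y)~.$$
By (\ref{eq.key}) again, the restriction of $s$ to $R$ is a character. Therefore
\begin{equation}\label{square}
\lambda_\chi^2=
\begin{cases}
1/|Z/R| & \text{if $\chi=s$ on $R$,}\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
A character of $R$ has $|Z/R|$ extensions to $Z$, so
$c_{\sigma,\Delta}(G)=|Z/R|$.

Now $R$ contains the kernel of the map $Z\to H$, whence $|Z/R|\le|H|=4^h$. If
the embedding is cellular, this map is onto, and non-degeneracy shows that its
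kernel equals $R$. In that case $|Z/R|=4^h$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{MT} and~\ref{MT2}]
Given $\sigma$ and $\Delta$, Fact~\ref{top}(ii) provides a cellular embedding of
$K$ compatible with $\Delta$. If $h$ is its genus, then
$c_{\sigma,\Delta}(G)=4^h$. This proves Theorem~\ref{MT}.

Contracting the paths $P_v$ embeds $G$ in the same surface. If the surface is
disconnected, we replace it by the connected sum of its components, formed away
from $G$, which again has genus $h$. Thus $h\ge g$ for all $\sigma$ and
$\Delta$, and $\cI(G)\ge4^g$.

Conversely, embed $G$ in a surface of genus $g$ and draw a small circle around
each vertex $v$. Take an arc of this circle which crosses all half-edges at $v$,
and let $\sigma_v$ be the order in which it crosses them. Erase the part of $G$
inside the circle, and draw $P_v$ along the arc. This embeds $K$ in the same
surface. The triangles are disjoint, so we can choose $\Delta$ to make the
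embedding compatible: orient each triangle cyclically in the required direction.
Theorem~\ref{count} gives $c_{\sigma,\Delta}(G)\le4^g$, and Theorem~\ref{MT2}
follows.
\end{proof}

\begin{remark}\label{rem.arf}
For a cellular compatible embedding, the genus $h$ is the number called
$g(G,\sigma,\Delta)$ in \cite{LM}, and the unique expansion found above is the
Arf invariant formula. Indeed, if $\chi=s$ on $R$, then (\ref{eq.key}) shows
that $\chi s$ descends to a function $(-1)^q$ on $Z/R=H$ with
$q(y+z)=q(y)+q(z)+y\cdot z$. There are $4^h$ such quadratic forms $q$, so each
occurs once. By (\ref{fourier}) and (\ref{square}),
$$\lambda_\chi=4^{-h}\sum_{y\in H}(-1)^{q(y)}=\pm\,2^{-h}~,$$
and this sign is $(-1)^{\Arf(q)}$ by the definition of the Arf invariant.
\end{remark}

\section{Other orientations don't reduce the total weight}\label{sec5}

Our count of the terms depends on admissibility. If we measure an expansion by
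the size of its coefficients instead, that hypothesis can be dropped, and even
the blow-up may vary from term to term.

\begin{theorem}\label{weight}
Let $g$ be as in Theorem~\ref{MT2}. If $\E_G=\sum_i\mu_iF^{\sigma_i}_{D_i}$,
where each $D_i$ is an arbitrary orientation of an arbitrary blow-up
$G^{\sigma_i}$, then $\sum_i|\mu_i|\ge2^g$. This bound is attained.
\end{theorem}

\begin{proof}
Any orientation $D$ of $G^\sigma$ is admissible for its own restriction $\Delta$
to the gadgets. Set all variables equal to $1$, so that $\E_G(1)=|Z|$. Since
$|Z/R|=c_{\sigma,\Delta}(G)\ge4^g$, equations (\ref{fourier}) and (\ref{square})
for the trivial character give
$$|F^\sigma_D(1)|=\Big|\sum_{X\in Z}s(X)\Big|\le2^{-g}\,\E_G(1)~.$$
The bound now follows from the triangle inequality. It is attained by the
expansion of Section~\ref{sec4} for an optimal pair $(\sigma,\Delta)$, which has
$4^g$ coefficients of absolute value $2^{-g}$.
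\end{proof}

\end{document}
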